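\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\op}{\operatorname{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Breuer-Major Theorem on Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

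\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a square-integrable map between separable Hilbert spaces, evaluated along a stationary Gaussian sequence. D\"uker and Zoubouloglou proved that the normalized partial sums are asymptotically Gaussian under either of two assumptions, by means of a Fourth Moment Theorem on Hilbert spaces. We give a short, elementary proof of the full statement. Every finite part of the Hermite expansion of $G$ is finite-dimensional in both its argument and its values, and is handled by the method of moments. The rest of the expansion is negligible in mean square. The argument needs no Malliavin calculus, Stein's method or fourth moment theorem, and it does not assume the finite-dimensional Breuer-Major theorem. It also gives the continuous-time version of the result.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\clh_1,\clh_2$ be real separable Hilbert spaces and let $\{X_k\}_{k\in\ZZ}$ be a centered stationary Gaussian sequence in $\clh_1$. For a real or Hilbert space-valued function $F$ on $\clh_1$, write
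\begin{equation} \label{eq:Sn}
S_n(F)\doteq\frac{1}{\sqrt n}\sum_{k=1}^n F[X_k],\qquad n\in\NN.
\end{equation}
Our subject is the Central Limit Theorem (CLT) for $S_n\doteq S_n(G)$, where $G:\clh_1\to\clh_2$ is measurable, $\E\|G[X_1]\|^2<\infty$ and $\E G[X_1]=0$.

For $\clh_1=\clh_2=\RR$, Breuer and Major \cite{BM83} showed that the CLT holds when the autocorrelations belong to $\ell^q(\ZZ)$, with $q$ the Hermite rank of $G$. Arcones \cite{Arc94} treated $\clh_1=\RR^d$. These works, like \cite{GS85,BS13}, expand moments or cumulants into diagrams. A later approach goes through the Fourth Moment Theorem of Nualart and Peccati \cite{NP05} and also provides rates; see \cite{NPP11} and Chapter 7 of \cite{NP12}.

The theorem for general $\clh_1,\clh_2$ is due to D\"uker and Zoubouloglou \cite{DZ24}. They write $S_n$ as a series of $\clh_2$-valued multiple Wiener-It\^o integrals and verify the four conditions of a limit theorem from their companion paper \cite{DZ25}, which rests on Malliavin calculus and Stein's method in infinite dimensions. Among these conditions is the decay of the contractions of the kernels, which takes a separate operator computation under each of their two assumptions.

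We show that infinite dimensions need only enter through second moments. Expand $G=\sum_{\bl}H_{\bl}\,c_{\bl}$ into real Hermite polynomials $H_\bl$ with coefficients $c_\bl\in\clh_2$, so that
\[
S_n=\sum_{\bl}S_n(H_\bl)\,c_\bl .
\]
There are two steps. The first is that the real random variables $S_n(H_\bl)$ converge jointly to a Gaussian family $\{\zeta_\bl\}$ (Lemma \ref{le:finite}). This involves finitely many coordinates of $X_k$ at a time, so the two assumptions need not be distinguished. The second is that the series converges in mean square, uniformly in $n$. This follows from a covariance bound (Lemma \ref{le:cov}) and dominated convergence. The limit of $S_n$ is then $\sum_\bl\zeta_\bl c_\bl$, and no separate tightness argument is required.

The ingredients have the following origins. Truncating the Hermite series and discarding the diagrams that do not pair up the rows is the original scheme of \cite{BM83}. The CLT in Lemma \ref{le:finite} is a special case of that in \cite{Arc94}, and we prove it so that no part of the difficulty is left to a reference. Applying H\"older's inequality to a diagram in both orders of its rows goes back to \cite[p.~202]{GS85}; see also the proof of Lemma 1 in \cite{BS13}. Here we first place one row between two of its neighbors and then multiply the two bounds. This reduces every unwanted diagram to the one-variable estimate \eqref{eq:AA}, which is familiar from the proof of Theorem 7.2.4 in \cite{NP12}. Finally, the operator identity \eqref{eq:K} and the bounds \eqref{eq:case1}--\eqref{eq:case2} are adapted from Section 5.1 of \cite{DZ24}. We derive them for an arbitrary part of the Hermite series, which is what allows a single truncation to suffice. No result of \cite{DZ24,DZ25} is assumed. We do not address the quantitative bound in Theorem 6.1 of \cite{DZ24}.

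Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the theorems. Section \ref{sec:hermite} contains the two lemmas, from which the theorems are deduced in Section \ref{sec:proofs}. Section \ref{sec:aux} recalls the proof of the diagram formula.

\section{Preliminaries} \label{sec:prelim}

\textit{Operators and norms:}
We write $\|\cdot\|_{\op}$, $\|\cdot\|_{\cls_2}$ and $\|\cdot\|_{\cls_1}$ for the operator, Hilbert-Schmidt and trace norms. The operator $(x\otimes y)h\doteq\langle h,y\rangle x$ has trace norm $\|x\|\|y\|$. We use the standard inequalities
\begin{equation} \label{eq:ideal}
\|B^*AB\|_{\cls_1}\le\|B\|_{\cls_2}^2\|A\|_{\op},
\qquad
\|B^*AB\|_{\cls_1}\le\|B\|_{\op}^2\|A\|_{\cls_1},
\end{equation}
and the identity $\|A^{\otimes p}\|=\|A\|^p$, valid for each of the three norms.

\medskip
\noindent
\textit{Gaussian coordinates:}
As in \cite{DZ24}, the law $\gamma_Q$ of $X_1$ has a nondegenerate covariance operator $Q$. Fix an orthonormal basis $\{e_r\}$ of $\clh_1$ with $Qe_r=\lambda_re_r$, $\lambda_r>0$. We index it by $\NN$; a finite index set changes nothing. The functions $\xi_r(x)\doteq\lambda_r^{-1/2}\langle x,e_r\rangle$ are independent and standard normal under $\gamma_Q$. Set
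\[
\rho_{rs}(v)\doteq\E\,\xi_r(X_1)\xi_s(X_{1+v})=\rho_{sr}(-v),\qquad v\in\ZZ .
\]
The autocorrelation operator $R(v)$ is given by $\langle R(v)e_r,e_s\rangle=\rho_{rs}(v)$, and $\|R(v)\|_{\op}\le1$ by the Cauchy--Schwarz inequality. The autocovariance operator is
\begin{equation} \label{eq:Gamma}
\Gamma(v)\doteq\E(X_{1+v}\otimes X_1)=Q^{1/2}R(v)Q^{1/2},
\end{equation}
where the second equality is checked on matrix entries.

\medskip
\noindent
\textit{Hermite expansions:}
Define the Hermite polynomials by $e^{tx-t^2/2}=\sum_{l\ge0}H_l(x)t^l/l!$. Let $\cll$ be the countable set of finitely supported sequences $\bl=(l_r)$ of nonnegative integers, and put
\[
|\bl|\doteq\sum_rl_r,\qquad \bl!\doteq\prod_rl_r!,\qquad H_\bl[x]\doteq\prod_rH_{l_r}(\xi_r(x)).
\]
The $H_\bl$ form an orthogonal basis of $L^2(\gamma_Q)$, with squared norms $\bl!$; see Proposition 1.1.1 in \cite{Nua06}. Expanding each coordinate of $G$ in this basis gives
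\begin{equation} \label{eq:expansion}
G=\sum_{\bl\in\cll}H_\bl\,c_\bl,\qquad c_\bl\in\clh_2,\qquad \sum_{\bl\in\cll}\bl!\,\|c_\bl\|^2=\E\|G[X_1]\|^2,
\end{equation}
an orthogonal series in $L^2(\gamma_Q:\clh_2)$. The Hermite rank of $G$ is $q\doteq\min\{|\bl|:c_\bl\ne0\}\ge1$.

For $\bj\in\NN^p$, let $e_\bj\doteq e_{j_1}\otimes\dots\otimes e_{j_p}$, and let $\ell(\bj)\in\cll$ record how often each index occurs in $\bj$. The coefficients of order $p$ define the operator
\begin{equation} \label{eq:Cp}
C_p:\clh_2\to\clh_1^{\otimes p},\qquad
C_ph\doteq\sum_{\bj\in\NN^p}\frac{\ell(\bj)!}{p!}\,\langle c_{\ell(\bj)},h\rangle\,e_\bj .
\end{equation}
Each $\bl$ with $|\bl|=p$ equals $\ell(\bj)$ for exactly $p!/\bl!$ choices of $\bj$. Hence
\begin{equation} \label{eq:parseval}
\sum_{p\ge q}p!\,\|C_p\|_{\cls_2}^2=\E\|G[X_1]\|^2 .
\end{equation}

\medskip
\noindent
\textit{Diagrams:}
Given $\bl_1,\dots,\bl_m\in\cll$, draw $m$ rows of points. Row $a$ has $|\bl_a|$ points, of which $(\bl_a)_r$ carry the label $r$. A \textit{diagram} is a partition of all the points into pairs, called edges, each joining two different rows. Given times $k_1,\dots,k_m\in\ZZ$, not necessarily distinct, an edge $e$ joining a label $r$ in row $a$ to a label $s$ in row $b$ has weight $w(e)\doteq\rho_{rs}(k_b-k_a)$. The classical diagram formula, proved in Section \ref{sec:aux}, reads
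\begin{equation} \label{eq:diagram}
\E\prod_{a=1}^mH_{\bl_a}[X_{k_a}]=\sum_{\text{diagrams }D}\ \prod_{e\in D}w(e).
\end{equation}

\section{Main results} \label{sec:main}

\subsection{Statements}

Throughout, $\{X_k\}$ and $G$ are as above and $q$ is the Hermite rank of $G$. The following assumptions and theorems are those of \cite{DZ24}, with the same numbering.

\begin{assumption} \label{ass:R}
The autocorrelation operators satisfy $\sum_{v\in\ZZ}\|R(v)\|_{\op}^q<\infty$.
\end{assumption}

\begin{assumption} \label{ass:Gamma}
For each $p\ge q$, the range of $C_p$ lies in that of $Q_p^{1/2}\doteq(Q^{1/2})^{\otimes p}$. Moreover, with $B_p\doteq Q_p^{-1/2}C_p$,
\[
\sum_{v\in\ZZ}\|\Gamma(v)\|_{\cls_1}^q<\infty,
\qquad
\sum_{p\ge q}p!\,\|B_p\|_{\op}^2<\infty .
\]
\end{assumption}

\begin{theorem} \label{thm:main}
Under Assumption \ref{ass:R} or Assumption \ref{ass:Gamma}, the series
\begin{equation} \label{eq:T}
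\clt_Z\doteq\E\,G[X_1]\otimes G[X_1]+\sum_{v=1}^\infty\Big(\E\,G[X_1]\otimes G[X_{1+v}]+\E\,G[X_{1+v}]\otimes G[X_1]\Big)
\end{equation}
converges in trace norm to a nonnegative, self-adjoint operator. Furthermore, $S_n\xrightarrow{d}Z$ in $\clh_2$, where $Z$ is centered Gaussian with covariance operator $\clt_Z$.
\end{theorem}

For the continuous-time version, let $V_n(t)\doteq n^{-1/2}\sum_{k=1}^{\lfloor nt\rfloor}G[X_k]$, $t\in[0,1]$.

\begin{theorem} \label{thm:cont}
Under either assumption, $V_n\xrightarrow{d}W$ in $L^2([0,1]:\clh_2)$, where $W$ is the $\clh_2$-valued Brownian motion with $\E\,W(s)\otimes W(t)=(s\wedge t)\clt_Z$.
\end{theorem}

\subsection{Discussion on assumptions}

Put $\vartheta(v)\doteq\|R(v)\|_{\op}$ under Assumption \ref{ass:R} and $\vartheta(v)\doteq\|\Gamma(v)\|_{\cls_1}$ under Assumption \ref{ass:Gamma}, so that $\sum_v\vartheta(v)^q<\infty$. In the first case $|\rho_{rs}(v)|\le\vartheta(v)$, and in the second $|\rho_{rs}(v)|\le(\lambda_r\lambda_s)^{-1/2}\vartheta(v)$ by \eqref{eq:Gamma}. Both assumptions therefore imply
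\begin{equation} \label{eq:entrywise}
\sum_{v\in\ZZ}|\rho_{rs}(v)|^q<\infty\qquad\text{for each fixed }r,s .
\end{equation}
This is all that Lemma \ref{le:finite} requires. The only other use of the assumptions is the covariance bound in Lemma \ref{le:cov}.

\section{The Hermite expansion of the partial sums} \label{sec:hermite}

\subsection{Finitely many terms}

\begin{lemma} \label{le:finite}
Suppose \eqref{eq:entrywise}. There is a centered Gaussian family $\{\zeta_\bl:|\bl|\ge q\}$ such that any finitely many of the variables $S_n(H_\bl)$, $|\bl|\ge q$, converge jointly to the corresponding $\zeta_\bl$, in distribution and with all mixed moments.
\end{lemma}

\begin{proof}
Fix $\bl_1,\dots,\bl_m$, with repetitions allowed and $p_a\doteq|\bl_a|\ge q$. Let $\alpha(v)$ be the maximum of $|\rho_{rs}(v)|$ over the finitely many labels $r,s$ that occur. Then $\alpha$ is even, $\alpha\le1$, and $\sum_v\alpha(v)^p<\infty$ for all $p\ge q$.

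By \eqref{eq:diagram}, $|\E H_{\bl_a}[X_1]H_{\bl_b}[X_{1+v}]|\le p_a!\,\alpha(v)^q$. The covariances
\begin{equation} \label{eq:sigma}
\E\,S_n(H_{\bl_a})S_n(H_{\bl_b})=\sum_{|v|<n}\Big(1-\frac{|v|}{n}\Big)\E H_{\bl_a}[X_1]H_{\bl_b}[X_{1+v}]
\end{equation}
therefore have limits $\sigma(\bl_a,\bl_b)$. As a limit of covariances, $\sigma$ is a nonnegative definite kernel on $\{\bl:|\bl|\ge q\}$. Let $\{\zeta_\bl\}$ be centered Gaussian with covariance $\sigma$.

Now use \eqref{eq:diagram} to write $\E\prod_aS_n(H_{\bl_a})$ as a finite sum over diagrams, in which $D$ contributes
\[
n^{-m/2}\sum_{k_1,\dots,k_m=1}^n\ \prod_{e\in D}w(e).
\]
Call two rows \textit{neighbors} if some edge of $D$ joins them. Every row has a neighbor, since $q\ge1$.

\smallskip
\textit{Case 1: Some row has two different neighbors.} We show that the contribution of $D$ tends to zero. Put $A_n(d)\doteq\sum_{|v|<n}\alpha(v)^d$, with $A_n(0)\doteq2n-1$. For $p\ge q$, $0<d<p$ and $L\in\NN$, H\"older's inequality gives
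\[
A_n(d)\le2L+(2n)^{1-d/p}\Big(\sum_{|v|\ge L}\alpha(v)^p\Big)^{d/p}.
\]
As $L$ is arbitrary, $A_n(d)=o(n^{1-d/p})$. Since also $A_n(p)=O(1)$,
\begin{equation} \label{eq:AA}
A_n(d)\,A_n(p-d)=
\begin{cases}
O(n)&\text{if }d\in\{0,p\},\\
o(n)&\text{if }0<d<p.
\end{cases}
\end{equation}

Renumber the rows so that rows $1$ and $3$ are neighbors of row $2$. Let $\nu_{ab}$ be the number of edges between rows $a$ and $b$. Row $a$ has $d_a\doteq\sum_{b>a}\nu_{ab}$ edges to later rows and $p_a-d_a$ edges to earlier rows, and our numbering ensures $0<d_2<p_2$. The contribution of $D$ is at most $n^{-m/2}\Sigma_n$ in absolute value, where
\[
\Sigma_n\doteq\sum_{k_1,\dots,k_m=1}^n\ \prod_{a<b}\alpha(k_a-k_b)^{\nu_{ab}} .
\]
For any values of $k_{a+1},\dots,k_m$ in $\{1,\dots,n\}$, we have
\[
\sum_{k_a=1}^n\ \prod_{b>a}\alpha(k_a-k_b)^{\nu_{ab}}\le A_n(d_a).
\]
This is H\"older's inequality for a product of $d_a$ factors, and is trivial if $d_a=0$. Summing over $k_1$, then $k_2$, and so on, we get $\Sigma_n\le\prod_aA_n(d_a)$. Summing in the opposite order gives, in the same way, $\Sigma_n\le\prod_aA_n(p_a-d_a)$. The product of the two bounds is
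\[
\Sigma_n^2\le\prod_{a=1}^mA_n(d_a)\,A_n(p_a-d_a)=o(n^m),
\]
because by \eqref{eq:AA} every factor is $O(n)$ and the factor $a=2$ is $o(n)$.

\smallskip
\textit{Case 2: Every row has exactly one neighbor.} Such a diagram consists of a partition $\pi$ of the rows into pairs, together with an arbitrary two-row diagram for each pair. By \eqref{eq:diagram} for two rows, the diagrams with a given $\pi$ together contribute $\prod_{\{a,b\}\in\pi}\E\,S_n(H_{\bl_a})S_n(H_{\bl_b})$.

\smallskip
Combining the two cases with the formula for Gaussian moments,
\[
\E\prod_{a=1}^mS_n(H_{\bl_a})\longrightarrow\sum_\pi\prod_{\{a,b\}\in\pi}\sigma(\bl_a,\bl_b)=\E\prod_{a=1}^m\zeta_{\bl_a},
\]
the sum being empty for odd $m$. Convergence in distribution follows from the method of moments, applied to each linear combination, and the Cram\'er--Wold device.
\end{proof}

\subsection{The remaining terms}

For $\Lambda\subseteq\cll$, define
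\[
G_\Lambda\doteq\sum_{\bl\in\Lambda}H_\bl\,c_\bl,\qquad K_\Lambda(v)\doteq\E\,G_\Lambda[X_{1+v}]\otimes G_\Lambda[X_1].
\]

\begin{lemma} \label{le:cov}
Under either assumption, there is a constant $M<\infty$ such that
\[
\|K_\Lambda(v)\|_{\cls_1}\le\min\big\{\E\|G_\Lambda[X_1]\|^2,\ M\vartheta(v)^q\big\}\qquad\text{for all }\Lambda\subseteq\cll,\ v\in\ZZ .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|x\otimes y\|_{\cls_1}=\|x\|\|y\|$ and the Cauchy--Schwarz inequality. We take $M\ge\E\|G[X_1]\|^2$, so that it implies the second bound when $\vartheta(v)>1$. Assume from now on that $\vartheta(v)\le1$.

Let $P_p$ be the orthogonal projection of $\clh_1^{\otimes p}$ onto the closed span of $\{e_\bj:\ell(\bj)\in\Lambda\}$. We claim that, for $h,g\in\clh_2$,
\begin{equation} \label{eq:K}
\langle K_\Lambda(v)h,g\rangle=\sum_{p\ge q}p!\,\langle U_ph,g\rangle,
\qquad U_p\doteq(P_pC_p)^*R(v)^{\otimes p}(P_pC_p).
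\end{equation}
The left side equals $\E\langle G_\Lambda[X_1],h\rangle\langle G_\Lambda[X_{1+v}],g\rangle$. If $\Lambda$ is finite, then by \eqref{eq:Cp}
\[
\langle G_\Lambda,h\rangle=\sum_{p\ge q}\sum_{\bj\in\NN^p}\langle P_pC_ph,e_\bj\rangle H_{\ell(\bj)},
\]
a finite sum whose coefficients are symmetric in $\bj$. By \eqref{eq:diagram}, terms of different orders are uncorrelated, while for $\bi,\bj\in\NN^p$,
\[
\E H_{\ell(\bi)}[X_1]H_{\ell(\bj)}[X_{1+v}]=\sum_\tau\big\langle R(v)^{\otimes p}e_\bi,\,e_{j_{\tau(1)}}\otimes\dots\otimes e_{j_{\tau(p)}}\big\rangle,
\]
with $\tau$ ranging over the permutations of $\{1,\dots,p\}$. By symmetry of the coefficients, all $p!$ permutations contribute equally, which gives \eqref{eq:K}. For infinite $\Lambda$, pass to the limit along finite sets increasing to $\Lambda$. The left side converges by \eqref{eq:expansion}, and the right side by \eqref{eq:parseval}, $\|R(v)\|_{\op}\le1$ and dominated convergence.

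Under Assumption \ref{ass:R}, the first inequality in \eqref{eq:ideal} gives
\begin{equation} \label{eq:case1}
\|U_p\|_{\cls_1}\le\|C_p\|_{\cls_2}^2\,\vartheta(v)^p .
\end{equation}
Under Assumption \ref{ass:Gamma}, we have $P_pC_p=Q_p^{1/2}P_pB_p$, since $P_p$ and $Q_p^{1/2}$ are both diagonal in the basis $\{e_\bj\}$. By \eqref{eq:Gamma} and the second inequality in \eqref{eq:ideal},
\begin{equation} \label{eq:case2}
\|U_p\|_{\cls_1}=\big\|(P_pB_p)^*\Gamma(v)^{\otimes p}(P_pB_p)\big\|_{\cls_1}\le\|B_p\|_{\op}^2\,\vartheta(v)^p .
\end{equation}
Since $\vartheta(v)^p\le\vartheta(v)^q$, it suffices to take $M\ge\sum_pp!\,\|C_p\|_{\cls_2}^2$ in the first case and $M\ge\sum_pp!\,\|B_p\|_{\op}^2$ in the second. These sums are finite by \eqref{eq:parseval} and Assumption \ref{ass:Gamma}, respectively.
\end{proof}

\section{Proofs of main results} \label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:proof-main}

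By stationarity, $K_\Lambda(-v)=K_\Lambda(v)^*$ and
\begin{equation} \label{eq:covSn}
\E\,S_n(G_\Lambda)\otimes S_n(G_\Lambda)=\sum_{|v|<n}\Big(1-\frac{|v|}{n}\Big)K_\Lambda(v).
\end{equation}
The series \eqref{eq:T} is $\sum_{v\in\ZZ}K_\cll(v)$, which converges absolutely in trace norm by Lemma \ref{le:cov}. By \eqref{eq:covSn}, its sum $\clt_Z$ is the trace-norm limit of $\E\,S_n\otimes S_n$, and so is nonnegative and self-adjoint.

Choose finite sets $\Lambda_N$ increasing to $\{\bl:|\bl|\ge q\}$ and put $G_N\doteq G_{\Lambda_N}$. Taking traces in \eqref{eq:covSn} with $\Lambda=\cll\setminus\Lambda_N$ and using Lemma \ref{le:cov},
\begin{equation} \label{eq:tail}
\veps_N^2\doteq\sup_n\E\|S_n-S_n(G_N)\|^2\le\sum_{v\in\ZZ}\min\big\{\E\|(G-G_N)[X_1]\|^2,\ M\vartheta(v)^q\big\}\longrightarrow0
\end{equation}
as $N\to\infty$, by dominated convergence. For fixed $N$, Lemma \ref{le:finite} gives
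\[
S_n(G_N)=\sum_{\bl\in\Lambda_N}S_n(H_\bl)\,c_\bl\ \xrightarrow{d}\ Z_N\doteq\sum_{\bl\in\Lambda_N}\zeta_\bl\,c_\bl ,
\]
with convergence of second moments. It also gives
\[
\E\|Z_N-Z_{N'}\|^2=\lim_n\E\|S_n(G_N)-S_n(G_{N'})\|^2\le(\veps_N+\veps_{N'})^2 .
\]
Hence $Z_N$ converges in mean square to a centered Gaussian element $Z$ of $\clh_2$, and $\E\|Z-Z_N\|^2\le\veps_N^2$. For bounded, $1$-Lipschitz $\varphi:\clh_2\to\RR$, passing through $S_n(G_N)$ and $Z_N$ yields
\begin{equation} \label{eq:triangle}
\limsup_{n\to\infty}|\E\varphi(S_n)-\E\varphi(Z)|\le2\veps_N .
\end{equation}
Letting $N\to\infty$ proves $S_n\xrightarrow{d}Z$. The same comparison, applied to the $L^2$ norms of $\langle S_n,h\rangle$ and $\langle Z,h\rangle$, shows that $\E\langle Z,h\rangle^2=\lim_n\E\langle S_n,h\rangle^2=\langle\clt_Zh,h\rangle$ for all $h\in\clh_2$. Thus $Z$ has covariance operator $\clt_Z$. \qed

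\begin{remark}
The proof allows other Schatten norms in Assumption \ref{ass:Gamma}. Let $1\le\beta,\beta'\le\infty$ be conjugate exponents, and read $\|\cdot\|_{\cls_\infty}$ as $\|\cdot\|_{\op}$. One may replace $\|\Gamma(v)\|_{\cls_1}$ by $\|\Gamma(v)\|_{\cls_\beta}$ and $\|B_p\|_{\op}$ by $\|B_p\|_{\cls_{2\beta'}}$. Indeed, \eqref{eq:entrywise} still holds, and in \eqref{eq:case2} one uses H\"older's inequality $\|B^*AB\|_{\cls_1}\le\|B\|_{\cls_{2\beta'}}^2\|A\|_{\cls_\beta}$ together with $\|A^{\otimes p}\|_{\cls_\beta}=\|A\|_{\cls_\beta}^p$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:cont}}

Write $V_n(F,t)\doteq n^{-1/2}\sum_{k=1}^{\lfloor nt\rfloor}F[X_k]$. For $s\le t$, the increment $V_n(F,t)-V_n(F,s)$ has the law of $(j/n)^{1/2}S_j(F)$, where $j=\lfloor nt\rfloor-\lfloor ns\rfloor$ and $S_0\doteq0$. Therefore, with $\kappa\doteq\sup_j\E\|S_j\|^2<\infty$,
\begin{equation} \label{eq:increments}
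\E\|V_n(t)-V_n(G_N,t)\|^2\le\veps_N^2,\qquad \E\|V_n(t)-V_n(s)\|^2\le\kappa\,(t-s+1/n).
\end{equation}

Fix $t_1,\dots,t_m\in[0,1]$ and, in the proof of Lemma \ref{le:finite}, restrict each $k_a$ to $k_a\le nt_a$. This can only decrease $\Sigma_n$. In \eqref{eq:sigma}, the factor $1-|v|/n$ becomes $1/n$ times the number of admissible pairs with $k_b-k_a=v$. This new factor is at most $1$ and tends to $t_a\wedge t_b$. So the $V_n(H_\bl,t)$ converge jointly to centered Gaussian variables $\zeta_\bl(t)$ with $\E\,\zeta_\bl(s)\zeta_{\bl'}(t)=(s\wedge t)\sigma(\bl,\bl')$.

For each $t$, the family $\{\zeta_\bl(t)\}$ has the law of $\{\sqrt t\,\zeta_\bl\}$. Hence $\sum_{\bl\in\Lambda_N}\zeta_\bl(t)c_\bl$ has a mean square limit as $N\to\infty$. These limits form a centered Gaussian process with covariance $(s\wedge t)\clt_Z$. By the first bound in \eqref{eq:increments} and the comparison used for \eqref{eq:triangle}, the finite-dimensional distributions of $V_n$ converge to those of $W$.

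Consequently, for each $J\in\NN$, the step process $V_n(\lfloor J\,\cdot\,\rfloor/J)$ converges in distribution to $W(\lfloor J\,\cdot\,\rfloor/J)$ in $L^2([0,1]:\clh_2)$. By the second bound in \eqref{eq:increments}, its expected squared distance from $V_n$ in this space is at most $\kappa(1/J+1/n)$. The corresponding quantity for $W$ is at most $\|\clt_Z\|_{\cls_1}/J$. Comparing once more as in \eqref{eq:triangle} and letting $J\to\infty$ completes the proof. \qed

\section{Auxiliary results} \label{sec:aux}

We include the usual generating function proof of the diagram formula; see Chapter 3 of \cite{Jan97} for the formula in the language of Wick products.

\begin{proof}[Proof of \eqref{eq:diagram}]
Attach a real variable $t_u$ to each point $u$, denote its label by $r(u)$, and let $Y_a\doteq\sum_{u\text{ in row }a}t_u\,\xi_{r(u)}(X_{k_a})$. The $Y_a$ are jointly Gaussian and centered, so
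\[
\E\prod_{a=1}^m\exp\Big(Y_a-\tfrac12\E Y_a^2\Big)=\exp\Big(\sum_{a<b}\E Y_aY_b\Big)=\prod_{e=\{u,u'\}}\exp\big(t_ut_{u'}w(e)\big),
\]
where $e$ ranges over all pairs of points in different rows. Differentiate once in every $t_u$ at the origin. This may be done under the expectation because Gaussian variables have all exponential moments. On the left, the $\xi_r(X_{k_a})$ are orthonormal for fixed $a$, so the $a$-th factor is a product of Hermite generating functions, one for each label, and its derivative is $H_{\bl_a}[X_{k_a}]$. On the right, we obtain the coefficient of $\prod_ut_u$, which is the sum over all diagrams in \eqref{eq:diagram}.
\end{proof}

\end{document}
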